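\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{probl}{Problem}
\newtheorem{question}{Question}
\newtheorem*{repone}{Theorem \ref{one}}
\newtheorem*{reptwo}{Theorem \ref{bounded}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Bounded Intersections and the Two Families Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A_i,B_i)_{i\in I}$ be pairs of disjoint sets, each set of size at most $n$, such that $A_i$ meets $B_j$ whenever $i\neq j$. Bollob\'as's Two Families Theorem gives $|I|\leq\binom{2n}{n}$. This bound is responsible for the factor $4^t$ in Calbet's estimates for $K_r$-saturated graphs of minimum degree $t$. F\"uredi, Gy\'arf\'as and Kir\'aly conjectured that $|I|=o\left(\binom{2n}{n}\right)$ if each intersection $A_i\cap B_j$ with $i\neq j$ is a single point. Earlier work improved Bollob\'as's bound by a constant factor. We prove the conjecture with an exponential saving, showing that
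$$|I|\leq e^{4n/3}<3.8^n .$$
More generally, if these intersections have size at most $L$, then $|I|\leq(4-cL^{-9})^n$ for an absolute constant $c>0$. The dependence on $L$ is best possible up to the value of the exponent. This is a stability version of the Two Families Theorem: a system with $4^{(1-\varepsilon)n}$ pairs must have an intersection of size polynomial in $1/\varepsilon$.
\end{abstract}

\section{Introduction}

A \emph{set pair system} is a family $(A_i,B_i)_{i\in I}$ of pairs of finite sets, with $I$ finite, such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. The Two Families Theorem of Bollob\'as \cite{Bol} says that if all the sets have size at most $n$, then $|I|\leq\binom{2n}{n}$. Equality holds only for the system of all partitions of a $2n$-set into two halves.

The theorem was proved in order to study saturation, and it still governs the finer questions in that area. Day \cite{Day} showed that, for large $N$, the least number of edges in a $K_r$-saturated graph with $N$ vertices and minimum degree at least $t$ is $tN-c(r,t)$, where $c(r,t)$ does not depend on $N$. Calbet \cite{Cal} showed that $c(r,t)$ has order $4^tt^{-1/2}$ for fixed $r$. His upper bound comes from a new version of the Two Families Theorem, and his lower bound comes from the extremal system. To say more about such graphs, one would like to know which features of the extremal system are shared by every system of nearly maximum size.

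The most obvious feature of the extremal system is that the intersections $A_i\cap B_j$ are typically large. F\"uredi, Gy\'arf\'as and Kir\'aly \cite{FGK} began the study of systems in which they are small. For an integer $L\geq1$, call a set pair system an \emph{$L$-system} if $|A_i\cap B_j|\leq L$ for all $i,j\in I$. Let $m(n,L)$ be the largest number of pairs in an $L$-system whose sets have size at most $n$. In the literature, $1$-systems are called \emph{$1$-cross intersecting}.

F\"uredi, Gy\'arf\'as and Kir\'aly showed that $m(n,1)\geq5^{n/2}$ for even $n$, and they conjectured that $m(n,1)/\binom{2n}{n}$ tends to zero. Holzman \cite{Hol} proved that this ratio is at most $29/30$ for $n\geq2$, and raised the possibility of a bound $C^n$ with $C<4$. Kostochka, McCourt and Nahvi \cite{KMN} replaced $29/30$ by $5/6$, which is the best upper bound we are aware of. Our first result proves the conjecture in the exponential form.

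\begin{theorem}\label{one}
Every $1$-system satisfies
$$\sum_{i\in I}e^{-2(|A_i|+|B_i|)/3}\leq1 .$$
In particular, $m(n,1)\leq e^{4n/3}<3.8^n$ for all $n\geq1$.
\end{theorem}

Our second result shows that any bound on the intersections forces an exponential saving.

\begin{theorem}\label{bounded}
There is an absolute constant $0<c<1$ such that, for every integer $L\geq1$, every $L$-system satisfies
$$\sum_{i\in I}\left(2-cL^{-9}\right)^{-(|A_i|+|B_i|)}\leq1 .$$
\end{theorem}

With $2$ in place of $2-cL^{-9}$, this is an inequality of Tuza \cite{Tuz}, valid for all set pair systems. The amount by which $2$ can be reduced really is polynomial in $1/L$.

\begin{theorem}\label{rate}
For every integer $L\geq1$ the limit $\rho(L)=\lim_{n\to\infty}m(n,L)^{1/n}$ exists, and
$$\frac1{L^9}\ll4-\rho(L)\ll\frac{\log(2L)}{L} .$$
\end{theorem}

Theorem \ref{bounded} can also be read as a stability statement.

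\begin{corollary}\label{stab}
Let $0<\varepsilon<1$ and $n\geq1$. Every set pair system with sets of size at most $n$ and at least $4^{(1-\varepsilon)n}$ pairs has $|A_i\cap B_j|\gg\varepsilon^{-1/9}$ for some $i,j\in I$.
\end{corollary}

For example, if the number of pairs is within a fixed polynomial factor of $\binom{2n}{n}$, then some intersection has size at least $n^{1/9-o(1)}$.

Calbet's graphs contain induced matchings with $4^{t-o(t)}$ edges, all of whose endpoints have degree $t$ (see Section 3 of \cite{Cal}). The next result shows that this cannot happen without large common neighbourhoods across the matching. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$.

\begin{corollary}\label{sat}
Let $r\geq3$, and let $(v_iw_i)_{i\in I}$ be an induced matching in a $K_r$-saturated graph whose endpoints have degree at most $t$. If $|\Gamma(v_i)\cap\Gamma(w_j)|\leq L$ for all $i\neq j$, where $L\geq1$, then $|I|\leq(4-cL^{-9})^t$.
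\end{corollary}

Our results fail for skew systems, in which $A_i$ is only required to meet $B_j$ when $i<j$ (see Remark \ref{skew}). So they are out of reach of arguments that use only the skew condition, such as the algebraic arguments in \cite{Fra} and \cite{Cal}.

We study a smallest counterexample instead. It has the property that no subfamily becomes heavier when we erase elements that the subfamily does not need. This resembles the notion of spreadness in the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} on sunflowers. To find elements that can be erased, we use an observation from Yannakakis's protocol for the clique versus independent set problem \cite{Yan}. Its extension to larger intersections is in the spirit of Karchmer, Newman, Saks and Wigderson \cite{KNSW}.

Section \ref{notation} fixes notation and Section \ref{constr} contains the constructions. We introduce spread systems in Section \ref{spread}. In Section \ref{popular} we show that in a spread $L$-system, two random pairs almost always overlap only in popular elements, and that a random pair contains few of these. The results above are proved in Section \ref{main}. The proof of Theorem \ref{one} does not use Section \ref{popular}. Section \ref{further} lists what remains open.

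\section{Notation}\label{notation}

In this section we collect the notation used throughout.

\subsection{Set pair systems}

Given a set pair system, we write $S_i=A_i\cup B_i$ and call $\bigcup_{i\in I}S_i$ the \emph{ground set}. For $\lambda>1$, the \emph{weight} of the system is
$$w_\lambda=\sum_{i\in I}\lambda^{-|S_i|} .$$
Let $W$ be a subset of the ground set. A set $J\subseteq I$ is \emph{separated on $W$} if $A_i\cap B_j\cap W=\emptyset$ for all $i,j\in J$. A \emph{colouring} of $W$ makes each element of $W$ red or blue. An index $i$ \emph{fits} a colouring if $A_i\cap W$ is entirely red and $B_i\cap W$ is entirely blue. The indices that fit a given colouring form a set which is separated on $W$.

\subsection{Asymptotic notation}

Both $f\ll g$ and $g\gg f$ mean that $f\leq Cg$ for an absolute constant $C>0$. Logarithms are natural unless a base is shown, and $u^+=\max(u,0)$.

\section{Constructions}\label{constr}

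In this section we describe a product of two systems and use it to bound $m(n,L)$ from below. For $L=1$ the product appears in \cite{FGK}.

\begin{lemma}\label{product}
Let $(A_i,B_i)_{i\in I}$ and $(A'_j,B'_j)_{j\in J}$ be $L$-systems. Then there is an $L$-system indexed by $I\times J$ whose pair with index $(i,j)$ consists of sets of sizes $|A_i|+|A'_j|$ and $|B_i|+|B'_j|$.
\end{lemma}

\begin{proof}
For each $i\in I$, take a copy $(A^i_j,B^i_j)_{j\in J}$ of the second system. Place these copies and the first system on disjoint ground sets, and give the index $(i,j)$ the pair $(A_i\cup A^i_j,\,B_i\cup B^i_j)$. The first set of $(i,j)$ meets the second set of $(i',j')$ in $A_i\cap B_{i'}$ if $i\neq i'$, and in $A^i_j\cap B^i_{j'}$ if $i=i'$.
\end{proof}

The weight of the product is the product of the weights, and $m(n+n',L)\geq m(n,L)\,m(n',L)$. The partitions of a $2L$-set into two halves form an $L$-system, so
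\begin{equation}\label{lower}
m(L,L)\geq\binom{2L}{L}\geq\frac{4^L}{2L+1} .
\end{equation}

\begin{rem}\label{skew}
Let $I$ be the set of words with $n$ zeros and $n$ ones, in lexicographic order. For $i\in I$, let $A_i$ be the set of prefixes of $i$ that are followed by a zero, and $B_i$ the set of prefixes that are followed by a one. If $i<j$, then $A_i\cap B_j$ consists of the longest common prefix of $i$ and $j$, while $A_j\cap B_i$ is empty. So a skew system can have $\binom{2n}{n}$ pairs even when no intersection $A_i\cap B_j$ has more than one element.
\end{rem}

\section{Spread systems}\label{spread}

In this section we reduce Theorems \ref{one} and \ref{bounded} to showing that certain systems do not exist. We then record some simple properties of these systems.

\begin{definition}
Let $\lambda>1$. A set pair system is \emph{$\lambda$-spread} if $w_\lambda>1000$ and the probability distribution $\mu_i=\lambda^{-|S_i|}/w_\lambda$ on $I$ satisfies
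\begin{equation}\label{spreadineq}
\sum_{i\in J}\mu_i\lambda^{|S_i\cap W|}\leq1
\end{equation}
for every subset $W$ of the ground set and every $J\subseteq I$ that is separated on $W$.
\end{definition}

\begin{lemma}\label{exists}
If some $L$-system has $w_\lambda>1$, then there is a $\lambda$-spread $L$-system.
\end{lemma}

\begin{proof}
By repeated use of Lemma \ref{product}, some $L$-system has weight greater than $1000$. Choose one for which $\sum_{i\in I}(1+|S_i|)$ is least, and let $J$ be separated on $W$. Erasing $W$ does not change $A_i\cap B_j$ for $i,j\in J$. Hence $(A_i\setminus W,B_i\setminus W)_{i\in J}$ is an $L$-system, and its weight is $w_\lambda$ times the left side of (\ref{spreadineq}). Either this is the original system, or by minimality its weight is at most $1000$. In both cases its weight is at most $w_\lambda$.
\end{proof}

Given a $\lambda$-spread system, an element $z$ of its ground set and a colouring $x$ of a set $W$, let
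$$\alpha_z=\sum_{i:\,z\in A_i}\mu_i ,\qquad\beta_z=\sum_{i:\,z\in B_i}\mu_i ,\qquad F(x)=\sum_{i\text{ fits }x}\mu_i\lambda^{|S_i\cap W|} .$$

\begin{lemma}\label{basic}
Every $\lambda$-spread system has the following properties.
\begin{enumerate}
\item $\mu_i\leq\mu_i\lambda^{|S_i|}<1/1000$ for all $i\in I$.
\item $0\leq F(x)\leq1$ for every colouring $x$ of every set $W$.
\item $\beta_z\geq(\lambda-1)\alpha_z$ and $\alpha_z\geq(\lambda-1)\beta_z$ for all $z$. In particular, $\alpha_z$ and $\beta_z$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $\mu_i\lambda^{|S_i|}=1/w_\lambda$, and part 2 is a case of (\ref{spreadineq}). For part 3, take $W=\{z\}$ in part 2. Colouring $z$ red gives $\lambda\alpha_z+(1-\alpha_z-\beta_z)\leq1$, which is the first inequality. Colouring $z$ blue gives the second.
\end{proof}

\section{Popular elements}\label{popular}

In this section we first show that a family with small intersections can be split into few separated parts. We then combine this with (\ref{spreadineq}) to control the popular elements of a spread system. The following lemma is a variant of Yannakakis's protocol \cite{Yan}, in which each step halves one of the two sets rather than the ground set.

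\begin{lemma}\label{split}
Let $M\geq1$ and $g\geq0$ be integers, and let $(P_i,Q_i)_{i\in J}$ be pairs of disjoint subsets of a set of size at most $M$. Suppose that $|P_i\cap Q_j|\leq1$ and $|P_i||Q_i|<2^g$ for all $i,j\in J$. Then $J$ can be partitioned into at most $2(3M)^g$ parts so that $P_i\cap Q_j=\emptyset$ whenever $i$ and $j$ lie in the same part.
\end{lemma}

\begin{proof}
We use induction on $g$. The indices with $P_i=\emptyset$ form one part, and the other indices with $Q_i=\emptyset$ form a second. If $g=0$, no indices remain, so suppose $g\geq1$.

Call two distinct elements \emph{linked} if they lie in a common $P_i$. Two linked elements cannot lie in a common $Q_j$. Let $i$ be one of the remaining indices. By counting the linked pairs in $P_i\times Q_i$, we find either an element $z\in P_i$ that is linked to at most half of $Q_i$, or an element $y\in Q_i$ that is linked to at least half of $P_i$. Choose one such element for each $i$. Sort the indices into at most $2M$ classes according to the element chosen and which of the two cases it comes from.

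In a class of the first kind, every $P_i$ contains $z$. Delete from each $Q_i$ the elements not linked to $z$. These lie in no $P_j$ of the class. In a class of the second kind, every $Q_i$ contains $y$. Delete from each $P_i$ the elements linked to $y$. These lie in no $Q_j$ of the class. In both cases the intersections $P_i\cap Q_j$ within the class are unchanged, and now $|P_i||Q_i|<2^{g-1}$. By induction, we need at most $2+2M\cdot2(3M)^{g-1}\leq2(3M)^g$ parts in total.
\end{proof}

Given a spread system, let $f_z=\alpha_z+\beta_z$ and $W_h=\{z:f_z\geq2^{-h}\}$.

\begin{lemma}\label{pop}
There are absolute constants $C_0\geq2$ and $h_0$ with the following property. Consider a $\lambda$-spread $L$-system with $1.9\leq\lambda\leq2$. For an integer $h\geq L$, let $k_i=|S_i\cap W_h|$ and $K(h)=C_0L^3h\log(2h)$. Then the following hold.
\begin{enumerate}
\item $\sum_i\mu_ik_i\leq K(h)$, and $\sum_i\mu_ie^{sk_i}\leq e^{sK(h)}$ for all $0\leq s\leq1/3$.
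\item If $h\geq h_0$, then $\sum_{z\notin W_h}f_z^2\leq2^{-h/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the size of $W=W_h$. We have
$$\sum_z\alpha_z\beta_z=\sum_{i,j}\mu_i\mu_j|A_i\cap B_j|\leq L .$$
Part 3 of Lemma \ref{basic} gives $f_z^2\leq5\alpha_z\beta_z$. Hence $|W|\leq5L\cdot4^h\leq2^d$, where $d=5h$.

Fix $k\geq2$ and let $J_k=\{i:k_i=k\}$. We refine the trivial partition of $J_k$ in $L$ rounds, indexed by $\ell=L,L-1,\dots,1$. At the start of round $\ell$, we will have $|A_i\cap B_j\cap W|\leq\ell$ whenever $i$ and $j$ lie in the same part.

Let $P_i$ and $Q_i$ be the families of $\ell$-subsets of $A_i\cap W$ and $B_i\cap W$, respectively. These are disjoint, $|P_i||Q_i|<k^{2\ell}$, and $|P_i\cap Q_j|\leq1$ within each part. So Lemma \ref{split} applies to each part, with $M=2^{d\ell}$ and $g=\lceil2\ell\log_2k\rceil\leq3\ell\log_2k$. It splits the part into at most
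$$2\left(3\cdot2^{d\ell}\right)^g\leq2k^{9d\ell^2}\leq k^{10dL^2}$$
new parts, in each of which $|A_i\cap B_j\cap W|\leq\ell-1$.

After the last round there are at most $k^D$ parts, where $D=10dL^3$, and each is separated on $W$. Summing (\ref{spreadineq}) over them gives $\sum_{i\in J_k}\mu_i\leq k^D\lambda^{-k}$. Since $e^{1/3}/\lambda\leq e^{-0.3}$ and $k^De^{-k/10}\leq(10D)^D$, we obtain
$$\sum_i\mu_ie^{k_i/3}\leq e^{1/3}+\sum_{k\geq2}k^De^{-0.3k}\leq2+5(10D)^D .$$
As $D=50L^3h$ and $L\leq h$, the right side is at most $e^{K(h)/3}$ if $C_0$ is large enough. Part 1 follows by Jensen's inequality.

For part 2, note that $\sum_{z\in W_j}f_z=\sum_i\mu_i|S_i\cap W_j|\leq K(j)\ll j^5$ for all $j\geq L$, by part 1. Therefore
$$\sum_{z\notin W_h}f_z^2\leq\sum_{j\geq h}2^{-j}\sum_{z\in W_{j+1}\setminus W_j}f_z\ll\sum_{j\geq h}2^{-j}j^5\ll2^{-h}h^5 ,$$
and part 2 follows for a large enough $h_0$.
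\end{proof}

\section{Main results}\label{main}

In this section we prove Theorems \ref{one} and \ref{bounded}, and then deduce Theorem \ref{rate} and the two corollaries. The first proof needs an elementary inequality.

\begin{lemma}\label{min}
Let $X$ and $X'$ be independent, identically distributed random variables taking finitely many values, all positive. Then $\E\min(X,X')\geq3\,\E\log(2X/3)$.
\end{lemma}

\begin{proof}
Let $\theta=3/2$ and $P(s)=\PP(X>s)$, so that $\E\min(X,X')=\int_0^\infty P(s)^2\,ds$. For $s\geq\theta$ we use $P^2\geq2\theta P/s-\theta^2/s^2$. For $0<s<\theta$ we use $P^2\geq1-2(1-P)\geq1-2\theta(1-P)/s$. The terms $1$ and $-\theta^2/s^2$ integrate to $\theta$ and $-\theta$ over their respective ranges. Hence
$$\E\min(X,X')\geq2\theta\left(\int_\theta^\infty\frac{P(s)}{s}\,ds-\int_0^\theta\frac{1-P(s)}{s}\,ds\right)=2\theta\,\E\log(X/\theta) .\qedhere$$
\end{proof}

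\begin{repone}
Every $1$-system satisfies $\sum_{i\in I}e^{-2|S_i|/3}\leq1$.
\end{repone}

\begin{proof}
Let $\lambda=e^{2/3}$ and suppose that the theorem is false. By Lemma \ref{exists}, there is a $\lambda$-spread $1$-system. For distinct elements $z$ and $y$ of its ground set, define
$$\gamma_{zy}=\sum_{i:\,z\in A_i,\ y\in B_i}\mu_i ,\qquad\pi_{zy}=\gamma_{zy}\gamma_{yz} ,\qquad M_{zy}=\max(\beta_z,\alpha_y) ,\qquad r_{zy}=\log\frac{\beta_z}{\alpha_y} .$$
Sums over $z,y$ will run over ordered pairs of distinct elements.

If $i$ and $j$ are chosen independently according to $\mu$, then $\pi_{zy}$ is the probability that $A_i\cap B_j=\{z\}$ and $B_i\cap A_j=\{y\}$. Both intersections are single points whenever $i\neq j$, so
\begin{equation}\label{marg}
\sum_{y\neq z}\pi_{zy}=\alpha_z\beta_z ,\qquad\sum_{z\neq y}\pi_{zy}=\alpha_y\beta_y ,\qquad\sum_{z,y}\pi_{zy}=\PP(i\neq j)>0 .
\end{equation}

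Write $z\sim y$ if the distinct elements $z$ and $y$ lie in a common $A_i$. In that case they lie in no common $B_j$. The set $\{i:z\in A_i\}$ is separated on the set consisting of $z$ and all $y\not\sim z$. Similarly, $\{i:y\in B_i\}$ is separated on the set consisting of $y$ and all $z\sim y$. Applying (\ref{spreadineq}) and Jensen's inequality in these two situations gives
$$1+\frac1{\alpha_z}\sum_{y\neq z,\ y\not\sim z}\gamma_{zy}\leq\frac32\log\frac1{\alpha_z}\qquad\text{and}\qquad1+\frac1{\beta_y}\sum_{z\sim y}\gamma_{zy}\leq\frac32\log\frac1{\beta_y} .$$
Multiply the first inequality by $\alpha_z\beta_z$ and the second by $\alpha_y\beta_y$, and sum over all elements. Let $H_{zy}=\beta_z$ if $z\not\sim y$, and $H_{zy}=\alpha_y$ if $z\sim y$. Using (\ref{marg}), we obtain
\begin{equation}\label{master}
2\sum_{z,y}\pi_{zy}+\sum_{z,y}\gamma_{zy}H_{zy}\leq\frac32\sum_{z,y}\pi_{zy}\log\frac1{\beta_z\alpha_y}=\sum_{z,y}\pi_{zy}\left(3\log\frac1{M_{zy}}+\frac32|r_{zy}|\right) .
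\end{equation}
We split $H_{zy}$ into $\min(\beta_z,\alpha_y)$ and a remainder, and bound the two contributions from below.

\medskip\noindent\emph{Claim 1:} $\displaystyle\sum_{z,y}\gamma_{zy}\min(\beta_z,\alpha_y)\geq\sum_{z,y}\pi_{zy}\left(3\log\frac1{M_{zy}}-1.22\right)$.

\medskip\noindent\emph{Proof:} Fix $i$ and let $\sigma=1-\mu_i$, which exceeds $0.999$ by Lemma \ref{basic}. Choose $j$ according to $\mu$, conditioned on $j\neq i$. Let $Z$ and $Y$ be the elements of $A_i\cap B_j$ and $B_i\cap A_j$, and let $(Z',Y')$ be an independent copy of $(Z,Y)$. Then $\PP(Z=z)=\beta_z/\sigma$ for $z\in A_i$, and $\PP(Y'=y)=\alpha_y/\sigma$ for $y\in B_i$. Hence
$$\sum_{z\in A_i,\ y\in B_i}\min(\beta_z,\alpha_y)=\sigma^2\,\E\min\left(\frac1{\beta_Z},\frac1{\alpha_{Y'}}\right)\geq\sigma\,\E\min\left(\frac{\sigma}{M_{ZY}},\frac{\sigma}{M_{Z'Y'}}\right) .$$
By Lemma \ref{min}, this is at least $\sigma\,\E\left[3\log(1/M_{ZY})-3\log(3/(2\sigma))\right]$, and $3\log(3/(2\sigma))<1.22$. Multiplying by $\mu_i$ and summing over $i$ proves the claim.

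\medskip\noindent\emph{Claim 2:} $\displaystyle\sum_{z,y}\gamma_{zy}\big(H_{zy}-\min(\beta_z,\alpha_y)\big)\geq\sum_{z,y}\pi_{zy}\left(\frac32|r_{zy}|-0.73\right)$.

\medskip\noindent\emph{Proof:} Let $u_{zy}=r_{zy}$ if $z\not\sim y$, and $u_{zy}=-r_{zy}$ if $z\sim y$. Since $\gamma_{yz}\leq\min(\beta_z,\alpha_y)$, in both cases
$$H_{zy}-\min(\beta_z,\alpha_y)=\min(\beta_z,\alpha_y)\,(e^{u_{zy}}-1)^+\geq\gamma_{yz}(e^{u_{zy}}-1)^+ .$$
Let $\phi(u)=\frac32|u|-(e^u-1)^+$. As $\pi_{zy}=\pi_{yz}$, it is enough to show that $\phi(u)+\phi(u')\leq1.46$, where $u=u_{zy}$ and $u'=u_{yz}$. The relation $\sim$ is symmetric, so part 3 of Lemma \ref{basic} gives
$$|u+u'|=\left|\log\frac{\beta_z\beta_y}{\alpha_z\alpha_y}\right|\leq2\log\frac1{\lambda-1}<0.108 .$$
We may assume that $u\geq u'$. If $u<0$, then $\phi(u)+\phi(u')=\frac32|u+u'|<0.162$. If $u\geq0$, then $|u'|\leq u+0.108$, so
$$\phi(u)+\phi(u')\leq3u-(e^u-1)+0.162\leq3\log3-2+0.162<1.46 .$$
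This proves the claim.

\medskip
Substituting both claims into (\ref{master}) gives $(2-1.22-0.73)\sum_{z,y}\pi_{zy}\leq0$, which contradicts (\ref{marg}).
\end{proof}

We now turn to general $L$. The idea is to take two random colourings $x$ and $x'$ of the popular elements, where $x'$ is obtained from $x$ by turning a few red elements blue. Spreadness forces $F(x)F(x')$ to be close to $1$ on average. However, if $i$ fits $x$ and a different index $j$ fits $x'$, then $A_j$ can only meet $B_i$ in unpopular elements. We will see that this happens too rarely.

\begin{reptwo}
There is an absolute constant $0<c<1$ such that every $L$-system has $w_\lambda\leq1$ for $\lambda=2-cL^{-9}$.
\end{reptwo}

\begin{proof}
Let $C_1$ be a large absolute constant. With $K(h)$ as in Lemma \ref{pop}, set
$$h=\lceil C_1L^5\log(2L)\rceil ,\qquad K=K(h) ,\qquad\eta=\frac1{10\sqrt K} ,\qquad T=\frac{L+3}{\eta} ,\qquad\lambda=2-\eta^2 .$$
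Then $\eta\leq1/10$ and $T^2\leq1600C_0L^5h\log(2h)$. So for a large enough $C_1$ we have $h\geq\max(L,h_0,40)$ and $T\leq h/16$. Also $K\ll L^8\log^2(2L)\ll L^9$. Since the weight of a system is non-increasing in $\lambda$, it suffices to show that every $L$-system has $w_\lambda\leq1$ for this value of $\lambda$.

Suppose not. By Lemma \ref{exists}, there is a $\lambda$-spread $L$-system. Let $W=W_h$, $a_i=|A_i\cap W|$, $b_i=|B_i\cap W|$ and $k_i=a_i+b_i$. We define random colourings $x$ and $x'$ of $W$, treating the elements independently. Each element is
\begin{itemize}
\item red in both colourings with probability $(1-\eta)/2$,
\item blue in both colourings with probability $(1-\eta)/2$,
\item red in $x$ and blue in $x'$ with probability $\eta$.
\end{itemize}
Let
\begin{align*}
u_i&=\lambda^{k_i}\,\PP(i\text{ fits }x)=(\lambda/2)^{k_i}(1+\eta)^{a_i}(1-\eta)^{b_i} ,\\
u'_i&=\lambda^{k_i}\,\PP(i\text{ fits }x')=(\lambda/2)^{k_i}(1-\eta)^{a_i}(1+\eta)^{b_i} ,\\
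\omega_{ij}&=\lambda^{k_i+k_j}\,\PP(i\text{ fits }x\text{ and }j\text{ fits }x') .
\end{align*}
Thus $\E F(x)=\sum_i\mu_iu_i$ and $\E F(x')=\sum_i\mu_iu'_i$. Both are at most $1$ by Lemma \ref{basic}.

We first bound $\E[F(x)F(x')]$ from below. We have
$$u_i+u'_i\geq2\sqrt{u_iu'_i}\geq2(1-2\eta^2)^{k_i}\geq2-4\eta^2k_i .$$
As $0\leq F\leq1$, we also have $F(x)F(x')\geq F(x)+F(x')-1$. So part 1 of Lemma \ref{pop} gives
\begin{equation}\label{big}
\sum_{i,j}\mu_i\mu_j\omega_{ij}=\E[F(x)F(x')]\geq1-4\eta^2K=0.96 .
\end{equation}

We now bound the same sum from above. Let $p_{ij}=|A_i\cap A_j\cap W|$ and $q_{ij}=|B_i\cap B_j\cap W|$. Every pair $(i,j)$ falls into at least one of the following three cases.

\medskip\noindent\emph{Case 1:} $S_i\cap S_j\subseteq W$.

\medskip
If $i\neq j$, then $W$ contains an element of $B_i\cap A_j$. No element is blue in $x$ and red in $x'$, so $\omega_{ij}=0$. If $i=j$, then $\omega_{ii}=\lambda^{2k_i}((1-\eta)/2)^{k_i}\leq\lambda^{|S_i|}$. By part 1 of Lemma \ref{basic}, this case contributes at most $\sum_i\mu_i^2\lambda^{|S_i|}<0.001$.

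\medskip\noindent\emph{Case 2:} $p_{ij}>T$ or $q_{ij}>T$.

\medskip
Fix $i$ and condition on the event that $i$ fits $x$. The colours in $x'$ are still independent, and each element of $A_i\cap W$ is now blue in $x'$ with probability $2\eta/(1+\eta)$. Let $x''$ be a random colouring with this conditional distribution, except that this probability is halved for each element of $A_i\cap W$. For such an element, the probability of being red is then multiplied by $1/(1-\eta)\geq e^\eta$. Since $|A_i\cap B_j|\leq L$, for every $j$ we have
$$\PP(j\text{ fits }x'')\geq2^{-L}e^{\eta p_{ij}}\,\PP(j\text{ fits }x'\mid i\text{ fits }x) .$$
Multiplying by $u_i\mu_j\lambda^{k_j}$ and summing over $j$, we obtain
$$\sum_j\mu_j\omega_{ij}e^{\eta p_{ij}}\leq2^Lu_i\,\E F(x'')\leq2^Lu_i .$$
Hence the pairs with $p_{ij}>T$ contribute at most $2^Le^{-\eta T}<e^{-3}$.

The pairs with $q_{ij}>T$ are handled symmetrically. We fix $j$, condition on $j$ fitting $x'$, and halve the probability that an element of $B_j\cap W$ is red in $x$. In total, this case contributes less than $2e^{-3}<0.1$.

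\medskip\noindent\emph{Case 3:} $S_i\cap S_j\not\subseteq W$ and $p_{ij},q_{ij}\leq T$.

\medskip
The ratio $\omega_{ij}/(u_iu'_j)$ is a product over the elements of $S_i\cap S_j\cap W$. An element of $A_i\cap A_j$ or $B_i\cap B_j$ gives a factor $2/(1+\eta)$. An element of $A_i\cap B_j$ gives $4\eta/(1+\eta)^2\leq1$, and an element of $B_i\cap A_j$ gives $0$. So in this case $\omega_{ij}\leq4^Tu_iu'_j$.

Next we show that $\sum_i\mu_iu_i^2\leq2$. Let $v_i=(\lambda/2)^{k_i}(1+4\eta)^{a_i}(1-4\eta)^{b_i}$. Then $\sum_i\mu_iv_i$ is the expectation of $F$ when the elements of $W$ are independently red with probability $(1+4\eta)/2$, so it is at most $1$. For $\eta\leq1/10$ we have $(1\pm\eta)^4\leq(1\pm4\eta)(1+10\eta^2)$, and therefore $u_i^4\leq v_ie^{10\eta^2k_i}$. By the Cauchy--Schwarz inequality and part 1 of Lemma \ref{pop},
$$\sum_i\mu_iu_i^2\leq\Big(\sum_i\mu_iv_i\Big)^{1/2}\Big(\sum_i\mu_ie^{10\eta^2k_i}\Big)^{1/2}\leq e^{5\eta^2K}<2 .$$
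In the same way, $\sum_j\mu_j(u'_j)^2\leq2$.

If $i$ and $j$ are chosen independently according to $\mu$, the probability that $S_i\cap S_j\not\subseteq W$ is at most $\sum_{z\notin W}f_z^2$. By part 2 of Lemma \ref{pop}, this is at most $2^{-h/2}$. One more application of the Cauchy--Schwarz inequality shows that this case contributes at most
$$4^T\cdot2^{-h/4}\cdot2\leq2^{1-h/8}<0.1 .$$

\medskip
The three cases together contribute less than $0.201$, which contradicts (\ref{big}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Theorem \ref{bounded} gives
\begin{equation}\label{uniform}
m(n,L)\leq(2-cL^{-9})^{2n}\leq(4-cL^{-9})^n .
\end{equation}
By Lemma \ref{product} and Fekete's lemma, $\rho(L)$ exists and equals $\sup_nm(n,L)^{1/n}$. Now (\ref{uniform}) gives $4-\rho(L)\geq cL^{-9}$, and (\ref{lower}) gives $\rho(L)\geq4(2L+1)^{-1/L}\geq4-4\log(2L+1)/L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
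There are at least two pairs, so $L=\max_{i,j}|A_i\cap B_j|$ is at least $1$. By (\ref{uniform}), $4^{-\varepsilon}\leq1-cL^{-9}/4$. Hence $L^{-9}\ll\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sat}]
We use the reduction from the proof of Lemma 4 in \cite{Cal}. Let $A_i=\Gamma(v_i)\setminus\Gamma(w_i)$ and $B_i=\Gamma(w_i)$. If $i\neq j$, then $v_i$ and $w_j$ are distinct and non-adjacent, so their common neighbourhood contains a $K_{r-2}$. This clique is not contained in $\Gamma(w_i)$, since otherwise it would form a $K_r$ with $v_i$ and $w_i$. Hence $A_i\cap B_j\neq\emptyset$. So $(A_i,B_i)_{i\in I}$ is an $L$-system with sets of size at most $t$, and (\ref{uniform}) applies.
\end{proof}

\section{Ideas for further work}\label{further}

In this section we discuss the gaps in our estimates and their bearing on saturation.

\subsection{The growth rates}

The construction in \cite{FGK} and Theorem \ref{one} give $\sqrt5\leq\rho(1)\leq e^{4/3}$. We have not tried to optimise the upper bound. Its proof applies (\ref{spreadineq}) only to subfamilies defined by a single element, so there should be room for improvement.

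\begin{probl}
Determine $\rho(1)$.
\end{probl}

For large $L$, the best systems we know are products of Bollob\'as's extremal system on $2L$ points.

\begin{question}
Is $4-\rho(L)\gg\log(2L)/L$?
\end{question}

We have also concentrated on the case in which the $A_i$ and the $B_i$ obey the same size bound. It would be interesting to know whether bounded intersections always improve the bound $\binom{a+b}{a}$, for $|A_i|\leq a$ and $|B_i|\leq b$, by a factor exponential in $\min(a,b)$.

\subsection{Saturated graphs}

Our results do not determine $c(3,t)$, which is Problem 1 in \cite{Cal}. Nor do they decide whether the extremal graphs have a vertex adjacent to all others when $r\geq4$, which is Conjecture 1 there. Both questions seem to require a description of the systems whose size is within a constant factor of $\binom{2n}{n}$. Corollary \ref{stab} shows that such systems have large intersections, but a natural next step is to show that many of their pairs share a ground set.

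\begin{question}
Let $\delta>0$, and consider a set pair system with sets of size at most $n$ and at least $\delta\binom{2n}{n}$ pairs. Must there be a set of size $(2+o(1))n$ that contains $A_i\cup B_i$ for $4^{n-o(n)}$ indices $i$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{Cal} A. Calbet, $K_r$-saturated graphs and the Two Families Theorem, \emph{Electron. J. Combin.} 31 (2024), P4.68. Numbering follows arXiv:2302.13389.

\bibitem{Day} A. N. Day, Saturated graphs of prescribed minimum degree, \emph{Combin. Probab. Comput.} 26 (2017), 201--207.

\bibitem{Fra} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

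\bibitem{FGK} Z. F\"uredi, A. Gy\'arf\'as and Z. Kir\'aly, Problems and results on 1-cross-intersecting set pair systems, \emph{Combin. Probab. Comput.} 32 (2023), 691--702.

\bibitem{Hol} R. Holzman, A bound for 1-cross intersecting set pair systems, \emph{European J. Combin.} 96 (2021), 103345.

\bibitem{KNSW} M. Karchmer, I. Newman, M. Saks and A. Wigderson, Non-deterministic communication complexity with few witnesses, \emph{J. Comput. System Sci.} 49 (1994), 247--257.

\bibitem{KMN} A. V. Kostochka, G. McCourt and M. Nahvi, On sizes of 1-cross intersecting set pair systems, \emph{Siberian Math. J.} 62 (2021), 842--849.

\bibitem{Tuz} Zs. Tuza, Inequalities for two set systems with prescribed intersections, \emph{Graphs Combin.} 3 (1987), 75--80.

\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991), 441--466.

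\end{thebibliography}

\end{document}
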